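# A short proof of the shuffle realization and the PBWD bases of quantum loop algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the positive half of a quantum loop algebra is isomorphic to the Feigin–Odesskii shuffle algebra, and that ordered monomials in arbitrary quantum root vectors form a basis of it. The proof is a dimension count at $v=1$ and is the same for all finite types and all convex orders. It contains the shuffle and PBWD theorems of Hu and Tsymbaliuk in types $B_n$ and $G_2$.

## 1. The theorem

### Definitions

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a split simple Lie algebra over $\mathbb Q$, with simple roots $\alpha_i$ $(i\in I)$, positive roots $\Phi^+$ and Cartan matrix $(a_{ij})$. Short roots have $(\alpha,\alpha)=2$. Choose Chevalley generators with $[e_i,f_j]=\delta_{ij}h_i$ and $[h_i,e_j]=(\alpha_i,\alpha_j)e_j$, and nonzero vectors $e_\beta\in\mathfrak g_\beta$. Put $v_i=v^{(\alpha_i,\alpha_i)/2}$ and $\hbar=v-1$. Let $A\subset\mathbb Q(v)$ be the local ring of functions regular at $v=1$.

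The algebra $U_v=U_v^>(L\mathfrak g)$ is generated over $\mathbb Q(v)$ by the coefficients of $e_i(z)=\sum_{r\in\mathbb Z}e_{i,r}z^{-r}$, subject to
$$(z-v_i^{a_{ij}}w)\,e_i(z)e_j(w)=(v_i^{a_{ij}}z-w)\,e_j(w)e_i(z)\tag{1}$$
and, for $i\ne j$ and $m=1-a_{ij}$,
$$\operatorname*{Sym}_{z_1,\dots,z_m}\sum_{k=0}^m(-1)^k\begin{bmatrix}m\\k\end{bmatrix}_{v_i}e_i(z_1)\cdots e_i(z_k)\,e_j(w)\,e_i(z_{k+1})\cdots e_i(z_m)=0.\tag{2}$$
The generator $e_{i,r}$ has *weight* $\alpha_i$ and *degree* $r$. Subscripts $\gamma$ and $\gamma,d$ denote graded components.

The shuffle algebra is $S=\bigoplus_\gamma S_\gamma$. For $\gamma=\sum k_i\alpha_i$, an element of $S_\gamma$ is a function $F=f/\prod(x-y)$ of $k_i$ variables of each colour $i$, with the following properties.

* The denominator has one factor for each pair of variables whose colours $i,j$ satisfy $a_{ij}<0$.
* The numerator $f$ is a Laurent polynomial over $\mathbb Q(v)$, symmetric in the variables of each colour.
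* (*Wheel conditions.*) Let $a_{ij}<0$ and $m=1-a_{ij}$. If $z_1,\dots,z_m$ have colour $i$ and $w$ has colour $j$, then $f$ vanishes when $z_1=v_i^2z_2=\dots=v_i^{2m-2}z_m=v_i^{m-1}w$.

For variables $x,y$ of colours $i,j$, write $c(x,y)=(\alpha_i,\alpha_j)$. The product is
$$F\star G=\sum_{X\sqcup Y}F(X)\,G(Y)\prod_{x\in X,\;y\in Y}\frac{x-v^{-c(x,y)}y}{x-y},$$
summed over all splittings of the variables into sets of the appropriate weights. There is a homomorphism $\Psi\colon U_v\to S$ sending $e_{i,r}$ to $x^r\in S_{\alpha_i}$ [E1]. The short verification is recalled in the appendix.

A *root vector* $E_{\beta,s}\in U_v$ is an element given by a noncommutative polynomial in the $e_{i,r}$, of weight $\beta$ and degree $s$, with two properties:

* its coefficients lie in $A$;
* the substitution $v\mapsto1$, $e_{i,r}\mapsto e_it^r$ turns it into a nonzero multiple of $e_\beta t^s$ in $U(\mathfrak n[t^{\pm1}])$.

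A *convex order* on $\Phi^+$ is an order $\beta_1<\beta_2<\cdots$ with $\beta_p=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$, where $s_{i_1}s_{i_2}\cdots$ is a reduced expression of the longest element of the Weyl group. Fix one. An *ordered monomial* is a product of root vectors $E_{\beta,s}$ whose labels $(\beta,s)$ weakly increase in the lexicographic order.

**Theorem.** *Let $\mathfrak g$ be of any finite type.*

*(a) $\Psi\colon U_v\to S$ is an isomorphism.*

*(b) For every convex order and every choice of root vectors $E_{\beta,s}$ $(\beta\in\Phi^+,\ s\in\mathbb Z)$, the ordered monomials form a $\mathbb Q(v)$-basis of $U_v$.*

This contains Theorems 2.4 and 2.5 of Hu–Tsymbaliuk [HT1], proved there for $G_2$ and $B_n$ as Theorems 3.7 and 4.8. Their orders come from the reduced expressions
$$s_1s_2s_1s_2s_1s_2\quad(G_2),\qquad (s_1\cdots s_n\cdots s_1)(s_2\cdots s_n\cdots s_2)\cdots(s_n)\quad(B_n).$$
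Their $E_{\beta,s}$ are iterated brackets $xy-\lambda yx$, with arbitrary $\lambda\in v^{\mathbb Z}$ and an arbitrary distribution of $s$ among the generators. Every sub-bracket has a root as its weight. Since $[\mathfrak g_\alpha,\mathfrak g_{\alpha'}]=\mathfrak g_{\alpha+\alpha'}$ for positive roots $\alpha,\alpha'$, all these elements are root vectors in our sense. The separate theorems of [HT1] on $\mathbb Z[v^{\pm1}]$-forms and Yangians are not reproved here.

### Previous results

Enriquez [E2] proved injectivity for a version over formal power series and conjectured surjectivity. Neguț [N2] proved (a) in type $A$.

Neguț and Tsymbaliuk [NT1] proved (a) in all finite types. They use standard Lyndon loop words, the Beck–Damiani PBW bases, the comparison of the two presentations of the quantum affine algebra, and a bialgebra pairing. Another route is Neguț's duality between relations and wheel conditions [N3]. It is carried out for the (super) types $B,C,D$ in [NT3], through a study of specialization patterns.

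Part (b) was known for iterated brackets and a particular order in types $A_n$ [T], $B_n$ and $G_2$ [HT1], and $C_n$ and $D_n$ [HT2]. These proofs construct specialization maps for each type and find their vanishing factors for each pair of roots.

### What is new

The proof below is new. Its only inputs are basic facts about $\mathfrak g$, the classical PBW theorem and Nakayama's lemma. It needs no specialization maps, Lyndon words, braid group action, quantum pairing, or case analysis. To my knowledge, statement (b) is also new in types $E$ and $F_4$, and for general convex orders.

Put
$$N(\gamma,d)=\dim U(\mathfrak n[t])_{\gamma,d}<\infty .$$
We define subalgebras $U_v^{\ge}\subset U_v$ and $S^{\ge}\subset S$ whose shifts exhaust $U_v$ and $S$. In each bidegree, both have dimension at most $N$ (§2, §3), while $\Psi(U_v^{\ge})\subset S^\ge$ has dimension at least $N$ (§4). This gives (a), and a short induction gives (b) (§5).

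Several ideas are borrowed.

* The use of the classical limit for injectivity, and Lemma 1 for $R=\mathbb Z$, are in [E2].
* The pairing in §3 is the functional realization of Feigin–Stoyanovsky [FS]; see also [AK].
* The subalgebra $S^{\ge}$ is defined by a slope condition as in [FHHSY, N1, NT2].
* The proof in [NT1] also ends by comparing dimensions of truncations.
* The induction in §5 is of Harder–Narasimhan type; compare [TW].

## 2. An upper bound for $U_v$

Let $R$ be $\mathbb N=\{0,1,\dots\}$ or $\mathbb Z$. For a subalgebra $\mathfrak a\subset\mathfrak g$, write $\mathfrak a_R=\bigoplus_{r\in R}\mathfrak a\,t^r$.

**Lemma 1.** *The Lie algebra $\mathfrak n_R$ is presented by the generators $e_{i,r}=e_it^r$ $(r\in R)$ and the relations*
$$[e_{i,r+1},e_{j,s}]=[e_{i,r},e_{j,s+1}],\qquad (\operatorname{ad}e_{i,0})^{1-a_{ij}}e_{j,s}=0\quad(i\ne j),\tag{3}$$
*where the first relation is imposed for all $i,j$.*

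*Proof.* Let $\mathfrak L$ be the Lie algebra so presented, and $\pi\colon\mathfrak L\to\mathfrak n_R$ the natural surjection.

The bracket $[e_{i,r},e_{j,s}]$ depends only on $r+s$, so it vanishes for $i=j$ by antisymmetry. Hence
$$\operatorname{ad}e_{i,r_1}\cdots\operatorname{ad}e_{i,r_m}\,e_{j,s}=(\operatorname{ad}e_{i,0})^m e_{j,\,s+r_1+\dots+r_m}.$$
For $i\neq j$, this element is zero if $m>-a_{ij}$ and has nonzero image otherwise. So $\pi$ is injective in all weights $m\alpha_i+\alpha_j$ with $m\ge0$ and $i,j\in I$. Call these weights *small*.

Next we lift the operators $[h_it^r,\,\cdot\,]$ and $[\,\cdot\,,f_i]$ to $\mathfrak L$. The rules $e_{j,s}\mapsto(\alpha_i,\alpha_j)e_{j,r+s}$ define commuting derivations of $\mathfrak L$, because they send each relator to an element of $\ker\pi$ of small weight, that is, to zero. So we can form $\mathfrak h_R\ltimes\mathfrak L$, and $\pi$ extends to it with the same kernel. For the same reason, $e_{j,s}\mapsto\delta_{ij}h_it^s$ defines a derivation $\partial_i\colon\mathfrak L\to\mathfrak h_R\ltimes\mathfrak L$. Indeed, the weight of a relator minus $\alpha_i$ is either small or has a negative coefficient. We have $\pi(\partial_iy)=[\pi(y),f_i]$.

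Suppose that $0\ne y\in\ker\pi$ has weight $\gamma$ of minimal height. Choose $i$ with $(\alpha_i,\gamma)>0$, and put $y_m=(\operatorname{ad}e_{i,0})^my$. Minimality gives $\partial_iy=0$, so by induction
$$\partial_iy_m=\Big(\sum_{p=0}^{m-1}(\alpha_i,\gamma+p\alpha_i)\Big)\,y_{m-1}\qquad(m\ge1).$$
The coefficient is positive, so every $y_m$ is nonzero. But the derivation $\operatorname{ad}e_{i,0}$ is nilpotent on each generator, hence locally nilpotent. This is a contradiction. ∎

Let $\mathcal U\subset U_v$ be the $A$-subalgebra generated by all $e_{i,r}$. Let $\mathcal U^{\ge}$ be the $A$-subalgebra generated by those with $r\ge0$, and let $U_v^{\ge}$ be its $\mathbb Q(v)$-span.

Modulo $\hbar$, the coefficient of $z^{-r}w^{-s}$ in (1) and the coefficient of $z_1^0\cdots z_m^0w^{-s}$ in (2) give the relations (3). So Lemma 1 yields graded surjections
$$U(\mathfrak n[t])\twoheadrightarrow\mathcal U^{\ge}/\hbar\,\mathcal U^{\ge},\qquad U(\mathfrak n[t^{\pm1}])\twoheadrightarrow\mathcal U/\hbar\,\mathcal U.\tag{4}$$

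We fix one convenient family of root vectors. Write each positive root as $\beta=\alpha_{i_1}+\dots+\alpha_{i_\ell}$, with all partial sums roots. For $s=q\ell+p$ with $0\le p<\ell$, put
$$B_{\beta,s}=[\cdots[[e_{i_1,q+p},e_{i_2,q}],e_{i_3,q}],\dots,e_{i_\ell,q}].$$
If $s\ge0$, then $B_{\beta,s}\in\mathcal U^\ge$. Each $A$-module $\mathcal U^{\ge}_{\gamma,d}$ is spanned by finitely many words. So (4), the classical PBW theorem and Nakayama's lemma give:

**Corollary 2.** *The ordered monomials in the $B_{\beta,s}$ with $s\ge0$ span $\mathcal U^{\ge}$ over $A$. In particular, $\dim (U_v^{\ge})_{\gamma,d}\le N(\gamma,d)$.*

## 3. An upper bound for $S$

Let $S^{\ge}_\gamma$ consist of those $F\in S_\gamma$ such that, for every set $X$ of variables, $F$ stays finite when the variables in $X$ are multiplied by $\xi\to0$. The factors in the shuffle product stay finite in these limits. So $S^\ge=\bigoplus_\gamma S^\ge_\gamma$ is a subalgebra, and $\Psi(U_v^\ge)\subset S^\ge$.

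In terms of the numerator $f$, the condition reads:

> $(*)$ The total degree in $X$ of each monomial of $f$ is at least the number of denominator factors with both variables in $X$.

In particular $f$ is a polynomial, so $S^{\ge}_{\gamma,d}$ is finite-dimensional.

Define spaces $C^\ge\subset C$ in the same way as $S^\ge\subset S$, but over $\mathbb Q$ and with $v=1$ in the wheel conditions. Call $F\in S$ *regular* if it has no pole along $v=1$, that is, if its numerator has coefficients in $A$. For a bigraded subspace $V\subset S^\ge$, put
$$\overline V=\{F|_{v=1}: F\in V\text{ regular}\}\subset C^\ge .$$
For any subspace $W\subset\mathbb Q(v)^M$, the module $W\cap A^M$ is a direct summand of $A^M$ of rank $\dim W$. Therefore
$$\dim_{\mathbb Q}\overline V_{\gamma,d}=\dim_{\mathbb Q(v)}V_{\gamma,d}.\tag{5}$$

For $F\in C$ and a word of the same weight, give the variable $z_a$ the colour $i_a$ and define
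$$\langle F,\;e_{i_1,r_1}\cdots e_{i_n,r_n}\rangle=\text{the coefficient of }z_1^{r_1}\cdots z_n^{r_n}\text{ in the expansion of $F$ for }|z_1|\gg\dots\gg|z_n|.$$
Elements of different weights pair to zero.

**Lemma 3.** *The functional $\langle F,\cdot\rangle$ descends to $U(\mathfrak n[t^{\pm1}])$. If $0\neq F\in C^\ge$, its restriction to $U(\mathfrak n[t])$ is nonzero. Consequently $\dim S^\ge_{\gamma,d}\le N(\gamma,d)$.*

*Proof.* The expansion of a Laurent polynomial divided by a product of differences $x-y$ depends only on the relative order of $x$ and $y$ for each of those differences. We apply this observation to a relator of (3) placed between two arbitrary words.

For the first relator, let $z,w$ be the variables of its two letters. The value of $F$ is a coefficient in the difference of two expansions of $(w-z)F$. The two orders differ only by exchanging the neighbours $z$ and $w$. Since $(w-z)F$ has no factor $z-w$ in its denominator, the value is zero. The same argument, applied to $F$ itself, handles the second relator when $a_{ij}=0$.

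Now let $m=1-a_{ij}\ge2$, and let $z_1,\dots,z_m,w$ be the variables of the second relator. The value of $F$ is a coefficient of
$$\sum_{X\subset\{z_1,\dots,z_m\}}(-1)^{|X|}\,\iota_X F,$$
where $\iota_X$ is the expansion with the variables of $X$ placed after $w$ and the other $z_a$ before $w$. By the wheel condition at $v=1$, the numerator lies in the ideal $(z_1-w,\dots,z_m-w)$. So $F=\sum_aF_a$, where $F_a$ has the denominator of $F$ with $z_a-w$ removed. For $F_a$, the terms $X$ and $X\cup\{z_a\}$ cancel in pairs. By Lemma 1, the functional descends.

Let $F\in C^\ge$, and let $X=\{z_k,\dots,z_n\}$ be a final segment of the variables. The monomials in the expansion of $1/(z_a-z_b)$ have degree $-1$ in $X$ if both variables lie in $X$, and degree at least $0$ otherwise. By $(*)$, the functional kills every word that has a final segment of negative degree. So it kills the second summand of the PBW decomposition
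$$U(\mathfrak n[t^{\pm1}])=U(\mathfrak n[t])\ \oplus\ U(\mathfrak n[t^{\pm1}])\cdot t^{-1}\mathfrak n[t^{-1}].$$
If it also kills the first summand, the expansion of $F$ is zero, so $F=0$.

Thus $\dim C^\ge_{\gamma,d}\le N(\gamma,d)$. Now apply (5) to $V=S^\ge$. ∎

## 4. A lower bound for the image, and the proof of (a)

Let $V=\Psi(U_v^\ge)$. We show that the $v$-commutator with $e_{i,0}$ degenerates to the transpose of $[\,\cdot\,,f_i]$. This produces enough elements of $\overline V$.

**Lemma 4.** *For each $\beta\in\Phi^+$ and $s\ge0$, there is $p_{\beta,s}\in\overline V_{\beta,s}$ with $\langle p_{\beta,s},e_\beta t^s\rangle=1$.*

*Proof.* Let $1_i\in S_{\alpha_i}$ be the constant function $1$. For $G\in S_\gamma$, put $\delta_iG=1_i\star G-v^{(\alpha_i,\gamma)}G\star1_i$. By the definition of $\star$,
$$\delta_iG=\sum_{x\text{ of colour }i}G(\hat x)\left(\prod_{y\ne x}\frac{x-v^{-c(x,y)}y}{x-y}-\prod_{y\ne x}\frac{x-v^{c(x,y)}y}{x-y}\right),\tag{6}$$
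where $\hat x$ stands for all variables except $x$. If $G$ is regular, so is $\delta_iG/(v-v^{-1})$. Setting $v=1$ in this quotient, we find that $\overline V$ is stable under the operator
$$D_iG=\sum_{x\text{ of colour }i}G(\hat x)\sum_{y\ne x}c(x,y)\frac{y}{x-y}.$$

Put $\mathfrak b=\mathfrak h\oplus\mathfrak n$, so that $U(\mathfrak b[t])=U(\mathfrak n[t])\oplus\mathfrak h[t]\,U(\mathfrak b[t])$. For $G\in\overline V$, extend $\langle G,\cdot\rangle$ by zero on the second summand. We claim that
$$\langle D_iG,u\rangle=\langle G,[u,f_i]\rangle\qquad\text{for all }u\in U(\mathfrak n[t]).\tag{7}$$

Take a word $u=e_{i_1,r_1}\cdots e_{i_n,r_n}$ with all $r_a\ge0$. Write $u_{<a}$ and $u_{>a}$ for its parts before and after the $a$-th letter. Consider the term of $D_iG$ with $x=z_a$ and $y=z_b$, and note that $G(\hat z_a)$ does not involve $z_a$.

* If $b>a$, the expansion of $z_b/(z_a-z_b)$ contains only negative powers of $z_a$. The term contributes nothing.
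* If $b<a$, the expansion is $-\sum_{k\ge0}(z_a/z_b)^k$, and only $k=r_a$ contributes. We get the value of $G$ on $u$ with the $a$-th letter deleted and the $b$-th letter replaced by $-(\alpha_i,\alpha_{i_b})\,e_{i_b,r_b+r_a}=[e_{i_b,r_b},h_it^{r_a}]$.

Summing over $a$ and $b$ proves (7):
$$\langle D_iG,u\rangle=\sum_{a:\,i_a=i}\big\langle G,[u_{<a},h_it^{r_a}]\,u_{>a}\big\rangle=\sum_{a:\,i_a=i}\big\langle G,u_{<a}\,(h_it^{r_a})\,u_{>a}\big\rangle=\langle G,[u,f_i]\rangle .$$

Now use induction on the height of $\beta$. If $\beta$ is simple, take a multiple of $x^s$. Otherwise choose $i$ with $\beta-\alpha_i\in\Phi^+$. Then $[e_\beta t^s,f_i]$ is a nonzero multiple of $e_{\beta-\alpha_i}t^s$. By (7), a multiple of $D_i\,p_{\beta-\alpha_i,s}$ works. ∎

**Corollary 5.** $\dim V_{\gamma,d}\ge N(\gamma,d)$.

*Proof.* At $v=1$ the shuffle product becomes the commutative product $F\cdot G=\sum_{X\sqcup Y} F(X)G(Y)$, so $\overline V$ is closed under this product. Evaluation on words shows that it is dual to the usual coproduct of $U(\mathfrak n[t])$.

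Hence, for $p_1,\dots,p_m\in\overline V$ of nonzero weights and $y_1,\dots,y_l\in\mathfrak n[t]$,
$$\langle p_1\cdots p_m,\;y_1\cdots y_l\rangle=\begin{cases}0,&l<m,\\ \sum_{\sigma\in \mathfrak S_m}\prod_a\langle p_a,y_{\sigma(a)}\rangle,&l=m.\end{cases}$$
Also, $\langle p_{\beta,s},e_{\beta'}t^{s'}\rangle=0$ unless $(\beta,s)=(\beta',s')$. So the matrix pairing the monomials in the $p_{\beta,s}$ with the PBW monomials in the $e_\beta t^s$, sorted by length, is triangular with nonzero diagonal. Thus $\dim\overline V_{\gamma,d}\ge N(\gamma,d)$, and (5) applies. ∎

**Proof of Theorem (a).** By Corollaries 2 and 5 and Lemma 3, in every bidegree we have
$$N\le\dim\Psi(U_v^\ge)\le\dim U_v^\ge\le N,\qquad N\le\dim\Psi(U_v^\ge)\le\dim S^\ge\le N .$$
So $\Psi\colon U_v^\ge\to S^\ge$ is bijective.

Let $\tau$ be the automorphism $e_{i,r}\mapsto e_{i,r+1}$ of $U_v$. On $S$, let $\tau$ be multiplication by the product of all variables. Then $\Psi\tau=\tau\Psi$. A large power of $\tau$ moves any given element of $U_v$ into $U_v^\ge$. By $(*)$, it also moves any given element of $S$ into $S^\ge$. Hence $\Psi$ is bijective. ∎

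## 5. Proof of (b)

Since $\dim (U_v^\ge)_{\gamma,d}=N(\gamma,d)$, the spanning set in Corollary 2 is an $A$-basis of $\mathcal U^\ge$. We have $\tau B_{\beta,s}=B_{\beta,s+\operatorname{ht}\beta}$, so $\tau$ permutes the ordered monomials in the $B_{\beta,s}$, $s\in\mathbb Z$. Therefore *these ordered $B$-monomials form an $A$-basis of $\mathcal U$.*

Now let $E_{\beta,s}$ be arbitrary root vectors. By (4),
$$E_{\beta,s}\in\mathbb Q^\times B_{\beta,s}+\hbar\,\mathcal U_{\beta,s}.\tag{8}$$
So the ordered $E$-monomials are linearly independent modulo $\hbar$, and hence over $\mathbb Q(v)$. It remains to show that their $A$-span $P$ is all of $\mathcal U$.

For $\beta\in\Phi^+$, consider the right ideal
$$J_\beta=\sum_{\alpha\in\Phi^+,\ \alpha<\beta}\mathcal U_\alpha\,\mathcal U.$$
For $m\geq1$, let $P_{\beta,m}$ be the $A$-span of the products $E_{\beta,s_1}\cdots E_{\beta,s_m}$ with $s_1\le\dots\le s_m$.

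**Lemma 6.** *We have* (i) $\mathcal U_{m\beta}\,J_\beta\subset J_\beta$ *and* (ii) $\mathcal U_{m\beta}\subset P_{\beta,m}+J_\beta$.

*Proof.* There is a linear form $\theta$ that vanishes on $\beta$, is negative on the roots $\alpha<\beta$, and is positive on the roots $\alpha>\beta$. Indeed, let $\beta=\beta_p$ and $w=s_{i_1}\cdots s_{i_{p-1}}$. The positive roots that $w^{-1}$ makes negative are exactly $\beta_1,\dots,\beta_{p-1}$. So we may take $\theta(\gamma)$ to be the sum of the coefficients of the $\alpha_j$ with $j\ne i_p$ in $w^{-1}\gamma$.

(i) If $\alpha<\beta$, then $\theta(m\beta+\alpha)<0$. So every ordered $B$-monomial of weight $m\beta+\alpha$ starts with a root smaller than $\beta$. Hence $\mathcal U_{m\beta}\,\mathcal U_\alpha\subset J_\beta$.

(ii) Since $\theta(m\beta)=0$, an ordered $B$-monomial of weight $m\beta$ either lies in $J_\beta$ or has the form $B_{\beta,s_1}\cdots B_{\beta,s_m}$. For $m=1$, this gives $\mathcal U_{\beta,s}\subset AB_{\beta,s}+J_\beta$. By (8), it follows that $B_{\beta,s}\in A^\times E_{\beta,s}+J_\beta$. Substitute this into $B_{\beta,s_1}\cdots B_{\beta,s_m}$ and use (i). ∎

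We prove $\mathcal U_\gamma\subset P$ by induction on the height of $\gamma$, the case $\gamma=0$ being clear. Suppose $\mathcal U_\gamma\not\subset P$. Since $\mathcal U_\gamma=\sum_i\mathcal U_{\alpha_i}\mathcal U_{\gamma-\alpha_i}$, there are $\beta\in\Phi^+$ and $m\ge1$ with
$$\mathcal U_{m\beta}\,\mathcal U_{\gamma-m\beta}\not\subset P.$$
Choose such a pair with $\beta$ minimal, and then with $m$ maximal. Minimality gives $J_\beta\cap\mathcal U_\gamma\subset P$.

By Lemma 6(ii) and the induction hypothesis, there are $u\in P_{\beta,m}$ and an ordered $E$-monomial $u'$ of weight $\gamma-m\beta$ such that $uu'\notin P$. There are three possibilities.

* If $u'=1$, or if $u'$ starts with a root larger than $\beta$, then $uu'\in P$ by definition.
* If $u'$ starts with $\beta$, then $uu'\in\mathcal U_{(m+1)\beta}\,\mathcal U_{\gamma-(m+1)\beta}\subset P$ by the maximality of $m$.
* If $u'$ starts with a root smaller than $\beta$, then $uu'\in J_\beta\cap\mathcal U_\gamma\subset P$ by Lemma 6(i).

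Each is a contradiction. Hence $P=\mathcal U$, which proves (b). ∎

## Appendix. The map $\Psi$ is well defined

This is due to Enriquez [E1], and we include a verification for completeness.

The space $S$ is closed under $\star$. The simple poles between variables of equal colour cancel by symmetry. The variables of a wheel form a cycle $z_m,\dots,z_1,w$ in which each consecutive pair $x,y$ satisfies $x=v^{-c(x,y)}y$. So a term of $F\star G$ that splits the wheel has a vanishing factor in its numerator. A term that does not split it is covered by the wheel condition for $F$ or $G$.

Relation (1) is immediate from the formula for $\star$, as is (2) when $a_{ij}=0$.

Let $a_{ij}<0$. Because (2) is symmetrized, the image of each of its coefficients is a symmetric Laurent polynomial times the image of its constant coefficient. By the $v$-binomial theorem, the latter image is a multiple of $\delta_i^m1_j$.

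Formula (6) shows by induction on $k$ that $\delta_i^k1_j\in S^\ge$ tends to $0$ when any variable of colour $i$ tends to $\infty$. Its numerator is a homogeneous polynomial of degree $k$, and its denominator is $\prod_{a\le k}(z_a-w)$. So the numerator is a constant multiple of $w^k$. For $k=m$, the wheel condition forces this constant to be zero.

## References

[AK] E. Ardonne, R. Kedem, *Fusion products of Kirillov–Reshetikhin modules and fermionic multiplicity formulas*, arXiv:math/0602177.

[E1] B. Enriquez, *On correlation functions of Drinfeld currents and shuffle algebras*, Transform. Groups 5 (2000); arXiv:math/9809036.

[E2] B. Enriquez, *PBW and duality theorems for quantum groups and quantum current algebras*, J. Lie Theory 13 (2003); arXiv:math/9904113.

[FHHSY] B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi, S. Yanagida, *A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials*, J. Math. Phys. 50 (2009).

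[FS] B. Feigin, A. Stoyanovsky, *Quasi-particles models for the representations of Lie algebras and geometry of flag manifold*, arXiv:hep-th/9308079.

[HT1] Y. Hu, A. Tsymbaliuk, *Shuffle algebras and their integral forms: specialization map approach in types $B_n$ and $G_2$*, arXiv:2305.00810.

[HT2] Y. Hu, A. Tsymbaliuk, *Shuffle algebras and their integral forms: specialization map approach in types $C_n$ and $D_n$*, arXiv:2503.22535.

[N1] A. Neguț, *The shuffle algebra revisited*, arXiv:1209.3349.

[N2] A. Neguț, *Quantum toroidal and shuffle algebras*, Adv. Math. 372 (2020).

[N3] A. Neguț, *Quantum loop groups for arbitrary quivers*, arXiv:2209.09089.

[NT1] A. Neguț, A. Tsymbaliuk, *Quantum loop groups and shuffle algebras via Lyndon words*, arXiv:2102.11269.

[NT2] A. Neguț, A. Tsymbaliuk, *Fusion and specialization for type ADE shuffle algebras*, arXiv:2408.02411.

[NT3] A. Neguț, A. Tsymbaliuk, *Scary wheels (and super shrubs)*, arXiv:2609.00726.

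[T] A. Tsymbaliuk, *PBWD bases and shuffle algebra realizations for $U_v(L\mathfrak{sl}_n)$, $U_{v_1,v_2}(L\mathfrak{sl}_n)$, $U_v(L\mathfrak{sl}(m|n))$ and their integral forms*, arXiv:1808.09536.

[TW] P. Tingley, B. Webster, *Mirković–Vilonen polytopes and Khovanov–Lauda–Rouquier algebras*, Compos. Math. 152 (2016).
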